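# Kernel Ridge Regression without Moment Assumptions, and Benign Overfitting in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the excess risk of Kernel Ridge Regression (KRR) for every ridge $\lambda\ge0$, with no equivalence of $L_p$ and $L_2$ norms on the RKHS. We prove a lower bound valid for every kernel, design and target. We also prove an asymptotically exact risk formula when the predicted variance is small and the leverage scores are regular. There are four applications.

1. For invariant kernels, Gaussian equivalence holds with constant $1+o(1)$ under conditions on the eigenvalues alone.
2. In fixed dimension, interpolation with a fixed invariant kernel overfits benignly if and only if the tail sums of its eigenvalues are slowly varying.
3. A single kernel on the circle has infinitely many descents.
4. Without invariance, two kernels with the same eigenvalues can have opposite overfitting behaviour.

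The proofs compare two independent samples, and count the exceptional eigenvalues of the kernel matrix instead of excluding them.

## 1 Introduction

Let $\mathcal H$ be a separable Reproducing Kernel Hilbert Space (RKHS) on a probability space $(\Omega,\mu)$, with a measurable kernel $K$ such that $\mathbb EK(X,X)<\infty$. We observe $Y_i=f^*(X_i)+\xi_i$ for $i\le N$. The $X_i$ are i.i.d. with law $\mu$, and $f^*\in L_2(\mu)$. The noise is i.i.d., centered, independent of the design, and has variance $\sigma_\xi^2>0$. The KRR estimator is
$$\hat f_\lambda=\operatorname*{argmin}_{f\in\mathcal H}\ \sum_{i=1}^N(f(X_i)-Y_i)^2+\lambda\|f\|_{\mathcal H}^2 .$$
Its limit $\hat f_0$ as $\lambda\downarrow0$ is the minimum norm interpolant whenever interpolation is possible.

**The Gaussian prediction.** The risk of KRR is commonly predicted by replacing the feature vector with a Gaussian vector of the same covariance. Sharp justifications of this step assume that functions in $\mathcal H$ are well spread, for instance that $\|f\|_{L_4}\lesssim\|f\|_{L_2}$.

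**The difficulty in fixed dimension.** This assumption fails as soon as $\mathcal H$ contains all trigonometric polynomials. Random samples then have gaps and clusters, and operator norm bounds lose logarithmic factors. These losses decide the answer, since the risk of a consistent interpolant can be as large as $1/\log N$.

### 1.1 Our contributions

1. **The variance of KRR is always at least $1/16$ of a deterministic spectral quantity** (Theorem 1). For invariant kernels under the uniform law, this quantity is the variance term of the Gaussian prediction (1).
2. We give a non-asymptotic formula for the whole risk, under deterministic conditions on the leverage scores (Theorem 2). For invariant kernels these are conditions on the eigenvalues (Theorem 3).
3. We characterize the fixed invariant kernels that overfit benignly (Theorem 4). An explicit one is consistent for every $f^*\in L_2$ (Proposition 3).
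4. We prove multiple descents with the kernel, the target and the dimension all fixed (Proposition 4).
5. Two counterexamples show that the Gaussian prediction fails without invariance or without spectral regularity (Propositions 5 and 6).

### 1.2 Literature review

**Benign overfitting.** Bartlett, Long, Lugosi and Tsigler [BLLT] characterized it for independent sub-Gaussian coordinates. Mallinar et al. [M+] transferred their criterion to kernels through the Gaussian heuristic. Haas et al. [HHLS] obtained consistent interpolants in fixed dimension, using kernels that change with $N$. Barzilai and Shamir [BS] bounded the risk without norm equivalence, at the price of logarithmic factors.

**Inconsistency.** It is known for the Laplace kernel [RZ], for Sobolev kernels [Bu, HHLS], and for translation-invariant kernels on a regular grid under spectral conditions [BBP]. See also [LZL]. The distribution-free lower bound of [Ho] vanishes for kernels of infinite rank.

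**Gaussian equivalence.** The prediction goes back to the learning curves of Gaussian processes [SH]. It is proved with small relative error in [CM, MS], under independence or concentration assumptions on the features. Gavrilopoulos, Lecué and Shang [GLS] proved its upper half, up to constants, under an $L_{4+\epsilon}$–$L_2$ equivalence.

**Further questions.** The authors of [GLS] ask for a point-wise lower bound for general kernels, meaning one that holds for each target. They also ask for multiple descents with a fixed dimension and target, whereas the results of [LRZ, GMMM] need a large dimension. We address both questions.

### 1.3 Structure of the paper

Section 2 presents the tools, Section 3 the main results and Section 4 the applications. Section 5 lists what remains open. Section 6 contains the proofs.

### 1.4 Notations

We write $\|\cdot\|_p$ for the Schatten norms, and $\|\cdot\|$ for operator and Hilbert norms. For a random operator $S$, set
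$$|||S|||_p=\big(N^{-1}\mathbb E\|S\|_p^p\big)^{1/p}.$$
These norms satisfy Hölder's inequality, and $|||I_N|||_p=1$. We write $a\asymp b$ when $a\lesssim b\lesssim a$.

## 2 Tools

### 2.1 Reproducing Kernel Hilbert Spaces

**Statistical model.** Let $\phi(x)=K(x,\cdot)$. Let $\Gamma=\mathbb E\,\phi(X)\otimes\phi(X)$ have eigenvalues $\sigma_1\ge\sigma_2\ge\cdots$, with $L_2$-orthonormal eigenfunctions $f_j$. Let $\mathbb X:\mathcal H\to\mathbb R^N$ have rows $\phi(X_i)$.

Then $\hat f_\lambda=\sum_iY_ih_i$, where $h_i=\mathbb X^\top(\mathbb X\mathbb X^\top+\lambda)^{-1}e_i$, with a pseudo-inverse if $\lambda=0$. The excess risk given the design is
$$\mathcal R=\mathbb E_\xi\|\hat f_\lambda-f^*\|_{L_2}^2=\|\bar f-f^*\|_{L_2}^2+\sigma_\xi^2V,\qquad \bar f=\sum_if^*(X_i)h_i,\quad V=\sum_i\|h_i\|_{L_2}^2 .$$

**The Gaussian quantities.** Put $\tau(\kappa)=\sum_j\sigma_j\kappa/(\sigma_j+\kappa)$. If $\lambda>0$ or $\operatorname{rank}\Gamma>N$, the equation $N\kappa_N=\lambda+\tau(\kappa_N)$ has a unique positive solution. Let $f_\kappa$ minimize $\|f-f^*\|_{L_2}^2+\kappa\|f\|_{\mathcal H}^2$, and define
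$$\gamma_N=\frac{\tau'(\kappa_N)}N=\frac1N\sum_j\Big(\frac{\sigma_j}{\sigma_j+\kappa_N}\Big)^2,\qquad b_N=\|f^*-f_{\kappa_N}\|_{L_2},\qquad \mathcal R^G=b_N^2+\sigma_\xi^2\gamma_N. \tag{1}$$
The usual Gaussian formula is $\mathcal R^G/(1-\gamma_N)$. The two are equivalent when $\gamma_N\to0$.

**Key quantities for a general kernel.** In general the effective ridge $N\kappa_N$ must depend on the point. A *weight* is a measurable function $u>0$ with $\mathbb E[K(X,X)/u(X)]<\infty$. Given a weight, define
$$\Gamma_u=N\,\mathbb E\frac{\phi(X)\otimes\phi(X)}{u(X)},\qquad M_t=(I+t\Gamma_u)^{-1},\qquad M=M_1,\qquad F=I-M,$$
$$\psi(x)=\frac{M^{1/2}\phi(x)}{\sqrt{u(x)}},\qquad \vartheta_t(x)=\frac{\lambda+\langle\phi(x),M_t\phi(x)\rangle}{u(x)},\qquad q(x)=\langle\psi(x),F\psi(x)\rangle .$$
Then $N\mathbb E\,\psi\otimes\psi=F\preceq I$ and $\vartheta_1=\lambda/u+\|\psi\|^2$. With $X'$ an independent copy of $X$, set
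$$\gamma_u=\frac{\operatorname{Tr}F^2}N=\mathbb Eq(X),\qquad V_u=N\,\mathbb E\Big[\langle\psi(X),\psi(X')\rangle^2\frac{u(X)}{u(X')}\Big].$$
Let $f_u$ minimize $N\mathbb E[(f-f^*)^2/u]+\|f\|_{\mathcal H}^2$. For the constant weight $u=N\kappa_N$ we recover $\gamma_u=V_u=\gamma_N$ and $f_u=f_{\kappa_N}$.

For every kernel, every design and every $\lambda>0$, some weight satisfies $\vartheta_1\equiv1$. Indeed, the map $u\mapsto\lambda+\langle\phi,(I+\Gamma_u)^{-1}\phi\rangle$ is monotone, and its iterates from $\lambda+K(x,x)$ decrease to a fixed point $u\ge\lambda$. The same weight satisfies $\vartheta_1\le1$ for every smaller ridge, including zero. This fixed point is a variant of Lewis weights [Le]. An equation of this type appears in the replica analysis of [MO].

### 2.2 Moments of sums of independent operators

Let $p\ge2$ and let $S_i$ be independent centered random operators. The noncommutative Rosenthal inequality [JX] states that
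$$\mathbb E\Big\|\sum S_i\Big\|_p^p\le C_p\Big[\operatorname{Tr}\Big(\sum\mathbb ES_i^\top S_i\Big)^{p/2}+\operatorname{Tr}\Big(\sum\mathbb ES_iS_i^\top\Big)^{p/2}+\sum\mathbb E\|S_i\|_p^p\Big].$$

**Lemma 1.** *Let $z_1,\dots,z_n$ be i.i.d. in $\mathcal H$, with $n\le N$, and let $p\ge2$.*

*(a) If $\|z_1\|^2\le r\le L$ and $N\mathbb Ez_1\otimes z_1\preceq I$, then $|||\sum(z_i\otimes z_i-\mathbb Ez_i\otimes z_i)|||_p\le C_{p,L}\,r^{1/2+1/p}$.*

*(b) The operator $Z$ with rows $z_i$ satisfies $\mathbb E\|Z\|_p^p\le C_p\big[\operatorname{Tr}(N\mathbb Ez_1\otimes z_1)^{p/2}+N\mathbb E\|z_1\|^p\big]$.*

*(c) $\mathbb E\|\sum(z_i-\mathbb Ez_i)\|^p\le C_p\big[(N\mathbb E\|z_1\|^2)^{p/2}+N\mathbb E\|z_1\|^p\big]$.*

*Proof.* In (a), the variance operator has norm at most $r$ and trace at most $Nr^2$, and $\|S_i\|_p\le2r$. In (b), multiply the rows by independent signs, which preserves $\|Z\|_p$. Part (c) is the case of a single column. ∎

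### 2.3 Counting versions of the Dvoretzky–Milman and isomorphy properties

**Assumption 1.** *The weight satisfies $\rho=\sup u/\inf u<\infty$. There are $L\ge1$, $\alpha\in[0,1/3)$, $\beta\in[0,1)$ and $\eta\in(0,1]$ such that, $\mu$-almost everywhere:*

*(i) $q\le\eta$ and $|\vartheta_1-1|\le\sqrt\eta$;*

*(ii) $\vartheta_t\ge L^{-1}t^{-\alpha}$ for $1\le t\le N^3$;*

*(iii) $\vartheta_{1/t}\le Lt^\beta$ for $t\ge1$.*

Write $u_i=u(X_i)$ and $\psi_i=\psi(X_i)$. Let $\Psi$ have rows $\psi_i$, and let $A=\operatorname{diag}(\lambda/u_i)$. Define
$$\mathbb K=A+\Psi M^{-1}\Psi^\top,\qquad \mathcal P=F^{1/2}(M+\Psi^\top\Psi)^{-1}F^{1/2}.$$
The entries of $\mathbb K$ are $(K(X_i,X_j)+\lambda\delta_{ij})/\sqrt{u_iu_j}$.

The Dvoretzky–Milman and isomorphy properties of [GLS] play the role of bounds on $\|\mathbb K^{-1}\|$ and $\|\mathcal P\|$. Without norm equivalence these norms need not be bounded. However, few eigenvalues are exceptional.

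**Proposition 1.** *Under (ii), for $1\le t\le N^3$, the expected number of eigenvalues of $\mathbb K$ below $t^{-\alpha}/(2L)$ is at most $4LNt^{\alpha-1}$.*

**Proposition 2.** *Under (iii), for all $m>0$ and $t\ge1$, the expected number of eigenvalues of $\mathcal P$ above $2t$ is at most $C_{m,L,\beta}Nt^{-m}$.*

## 3 Main Results

### 3.1 Our results

**Theorem 1.** *Let the kernel, the design, $N$ and $\lambda\ge0$ be arbitrary. Let $u$ be any weight with $\vartheta_1\le L$ almost everywhere, where $L\ge1$. Then for every $s>0$,*
$$\mathbb EV\ge\frac{\gamma_u}{16L^2},\qquad \mathbb P(V\le s)\le\frac{32L^2(s+3/N)}{\gamma_u}.$$
*In particular, $\mathbb E\mathcal R\ge\sigma_\xi^2\gamma_u/(16L^2)$ for every target.*

By Section 2.1, weights with $L=1$ always exist. If $\sup_j\|f_j\|_\infty^2\le L$, one may take $u=N\kappa_N$, and then $\gamma_u=\gamma_N$.

**Theorem 2.** *Grant Assumption 1. Fix $\epsilon>0$ and $0<\nu<\frac12-\frac\alpha{1-\alpha}$. There is an event $\mathcal E$, depending only on the design, with $\mathbb P(\mathcal E)\ge1-C/N$, such that*
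$$\mathbb E\big[\mathbf 1_{\mathcal E}(\sqrt V-\sqrt{V_u})^2\big]\le C\rho\,\eta\,(\eta^{2\nu}+1/N) \tag{2}$$
*and, for every $f^*\in L_2$,*
$$\mathbb E\big[\mathbf 1_{\mathcal E}\|\bar f-f_u\|_{L_2}^2\big]\le C\rho\,N^{6\alpha+\epsilon}\,\eta\,\|f^*-f_u\|_{L_2}^2. \tag{3}$$
*The constant $C$ depends only on $L,\alpha,\beta,\nu,\epsilon$. On $\mathcal E$, the matrix $\mathbb X\mathbb X^\top+\lambda$ is invertible.*

### 3.2 Comparison with previous results

- Let $k=\#\{j:\sigma_j>\kappa_N\}$. If $k\le N/2$, then
$$\gamma_N\asymp\frac kN+\frac{N\sum_{j>k}\sigma_j^2}{(\lambda+\sum_{j>k}\sigma_j)^2}.$$
These are the variance terms of the upper bound in [GLS]. Theorem 1 matches them whenever $\vartheta_1\lesssim1$ for the constant weight. The bias terms are not a lower bound in general (Proposition 6).
- The upper bounds of [GLS, BS] hold up to constants or logarithms. When $\eta\asymp\gamma_u\to0$ and $\rho$ is bounded, (2) identifies the variance exactly, however slowly $\gamma_u$ decreases.
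- The results of [CM, MS] cover variances of order one, under concentration assumptions on the features. Theorem 2 needs no such assumption, but it is sharp only for small variance.

## 4 Applications

### 4.1 The Gaussian Equivalence Property

**Assumption 2.** *A group of measurable bijections acts transitively on $\Omega$, preserving $K$ and a probability measure $\mu_0$. Moreover $B^{-1}\le d\mu/d\mu_0\le B$.*

This covers all translation-invariant kernels on tori, and all inner product kernels on spheres and hypercubes, in every dimension.

**Theorem 3.** *Grant Assumption 2.*

*(a) Theorem 1 holds with $\gamma_u=\gamma_N$ and $L=B^2$.*

*(b) Suppose that $8B^5\gamma_N\le1$ and that, for some $L\ge1$, $\alpha\in[0,1/3)$ and $\beta\in[0,1)$,*
$$\frac{\lambda+\tau(\kappa_N/t)}{N\kappa_N}\ge\frac{t^{-\alpha}}L\quad(1\le t\le N^3),\qquad \frac{\lambda+\tau(t\kappa_N)}{N\kappa_N}\le Lt^\beta\quad(t\ge1). \tag{4}$$
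*Then for every $f^*\in L_2$, with $\nu,\epsilon,\mathcal E$ as in Theorem 2 and $C$ depending also on $B$,*
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\Big(\sqrt{\mathcal R/\mathcal R^G}-1\Big)^2\Big]\le C\Big(\gamma_N^{2\nu}+\frac1N+N^{6\alpha+\epsilon}\min\Big\{\gamma_N,\frac{b_N^2}{\sigma_\xi^2}\Big\}\Big).$$

### 4.2 Benign overfitting in fixed dimension

Now $K$, $\mu$ and $f^*$ are fixed, $\lambda=0$, and $N\to\infty$. Let $T(k)=\sum_{j>k}\sigma_j$. We say that $f^*$ satisfies a *source condition* if $f^*=\sum_j\sigma_j^sc_jf_j$ for some $s>0$ and $c\in\ell_2$. Every $f^*\in\mathcal H$ does.

**Theorem 4.** *Grant Assumption 2, and let $\Gamma$ have infinite rank. The following are equivalent.*

*(a) $\mathcal R\to0$ in probability for at least one $f^*\in L_2$.*

*(b) $T(2k)/T(k)\to1$ as $k\to\infty$.*

*(c) $\mathcal R\to0$ in probability for every $f^*$ satisfying a source condition.*

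*In that case $\mathcal R/\mathcal R^G\to1$ in probability for every such $f^*$.*

In particular, every invariant kernel of infinite rank with $\sigma_j\lesssim j^{-1-\delta}$ for some $\delta>0$ is inconsistent. On the other side of the boundary we have the following.

**Proposition 3.** *Grant Assumption 2. Suppose that $\mathcal H$ is dense in $L_2$ and that $\sigma_j\asymp j^{-1}\log^{-1-a}(j+1)$ for some $a>0$. Then for every $f^*\in L_2$,*
$$\mathcal R=O_{\mathbb P}\big(b_N^2+\sigma_\xi^2/\log N\big)=o_{\mathbb P}(1).$$
*If $\sigma_j\,j\log^{1+a}j$ converges and $f^*$ satisfies a source condition, then $\mathcal R\log N\to a\sigma_\xi^2$ in probability.*

An example on the circle, with $a=1$, is the continuous kernel
$$K(x,y)=1+\sum_{j\ge1}\frac{\cos2\pi j(x-y)}{j\log^2(j+1)}.$$
This confirms a prediction of [M+]. We know of no earlier proof of consistency for the minimum norm interpolant of a fixed kernel in fixed dimension.

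### 4.3 Multiple descents in dimension one

**Proposition 4.** *Let $\mu$ be uniform on the circle, let $\lambda=0$ and $n_m=2^{m^2}$, and let*
$$K(x,y)=\sum_{m\ge1}\frac{2^{-m}}{2n_m+1}\sum_{|j|\le n_m}\cos2\pi j(x-y).$$
*Fix any $f^*$ satisfying a source condition. There is $c>0$ such that $\mathbb P(\mathcal R\ge c\sigma_\xi^2)\ge0.9$ at $N=n_m$, for all large $m$. At $N=2^mn_m$, we have $\mathcal R\asymp2^{-m}\sigma_\xi^2$ with probability tending to one.*

### 4.4 Two counterexamples

**Proposition 5.** *Let $(s_j)$ be any positive sequence. On $\{0,1\}^{\mathbb N}$ with the uniform law, there are two continuous kernels with constant diagonal and the same eigenvalues $0<\sigma_j\le s_j$, with the following behaviour at $\lambda=0$. For the first, $\mathbb E\mathcal R\to0$ for every continuous target. The second is inconsistent for every target.*

**Proposition 6.** *There is a sequence of translation-invariant problems with $\lambda=0$ and $\gamma_N\to0$, satisfying the second condition in (4), for which $\mathcal R^G\to1$ while $\mathcal R\to0$ in probability.*

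## 5 Further work

**Rough targets.** Because of the factor $N^{6\alpha+\epsilon}$ in (3), Theorem 4(c) requires a source condition. We remove it only for the kernels of Proposition 3.

**Unbounded designs.** Assumption 1 is uniform in $x$, so Theorem 2 does not contain the known results for Gaussian designs. A version with moment bounds on $q$ and $\vartheta_t$ would be useful.

## 6 Proofs

### 6.1 Proof of Theorem 1

**Two independent samples.** Let
$$\hat F=\mathbb X^\top(\mathbb X\mathbb X^\top+\lambda)^{-1}\mathbb X=\sum_ih_i\otimes\phi(X_i).$$
It has rank at most $N$, and $0\preceq\hat F\preceq I$. Let primes refer to an independent copy of the design. Then $\operatorname{Tr}(\hat F\hat F')=\sum_{i,j}h_i(X_j')h_j'(X_i)$.

Let $\mathcal S$ be any event depending on the design. By $ab\le(a^2+b^2)/2$ and symmetry,
$$\|\mathbb E[\hat F\mathbf 1_{\mathcal S}]\|_2^2=\mathbb E\big[\mathbf 1_{\mathcal S}\mathbf 1_{\mathcal S'}\operatorname{Tr}(\hat F\hat F')\big]\le\mathbb E\Big[\mathbf 1_{\mathcal S}\sum_{i,j}h_i(X_j')^2\Big]=N\,\mathbb E[V\mathbf 1_{\mathcal S}]. \tag{5}$$

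**Deterministic argument.** As in [LZL], we compare with a larger ridge. Let $Z$ have rows $\phi(X_i)/\sqrt{Lu_i}$. Since $\lambda\le Lu_i$, we have $\hat F\succeq Z^\top(I+ZZ^\top)^{-1}Z$. For $\lambda=0$ this follows by taking a limit.

Put $\Lambda=\min(\Gamma_u,I)$ and $J=\max(\Gamma_u,I)^{-1/2}$. Note that $\|\Lambda\|_2^2\ge N\gamma_u$. We have
$$\operatorname{Tr}\big[\Lambda Z^\top(I+ZZ^\top)^{-1}Z\big]=N-\operatorname{Tr}\big[(I+Z(I-\Lambda)Z^\top)(I+ZZ^\top)^{-1}\big].$$
Replacing $Z$ by $ZJ$ leaves $Z(I-\Lambda)Z^\top$ unchanged and decreases $ZZ^\top$. It therefore decreases the right side. Let $z_i$ be the rows of $ZJ$, and set $S=\sum z_i\otimes z_i$ and $G=(I+S)^{-1}$. We obtain
$$\operatorname{Tr}(\Lambda\hat F)\ge Q:=\operatorname{Tr}(\Lambda SG).$$

**Stochastic argument.** Since $J^2\preceq2M$, we have $\|z_i\|^2\le2$. Hence $\mathbb ES=\Lambda/L$ and $\mathbb ES^2\preceq(\mathbb ES)^2+2\mathbb ES\preceq3\mathbb ES$. The inequality $x/(1+x)\ge x/2-x(1+x)/16$ for $x\ge0$ gives
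$$\mathbb EQ\ge\|\Lambda\|_2^2/(4L).$$
By Cauchy–Schwarz, $\|\mathbb E\hat F\|_2\ge\|\Lambda\|_2/(4L)$. Together with (5), this proves the first claim.

Let $G_i$ be $G$ with the $i$-th point removed. Removing that point decreases $Q$ by
$$\operatorname{Tr}\Lambda(G_i-G)=(1+\langle z_i,G_iz_i\rangle)\,\langle z_i,G\Lambda Gz_i\rangle .$$
These numbers lie in $[0,1]$, because $G_i-G$ is positive, of rank at most one, and of norm at most one. Their sum is at most $3\operatorname{Tr}(\Lambda GSG)\le3\operatorname{Tr}(\Lambda S)$. The Efron–Stein inequality gives $\operatorname{Var}Q\le3\|\Lambda\|_2^2$.

Take $\mathcal S=\{V\le s\}$ and $\delta=\mathbb P(\mathcal S)$. By (5),
$$\|\Lambda\|_2\sqrt{Ns\delta}\ \ge\ \mathbb E[Q\mathbf 1_{\mathcal S}]\ \ge\ \frac{\delta\|\Lambda\|_2^2}{4L}-\sqrt{3\delta}\,\|\Lambda\|_2 .$$
Hence $\delta\le32L^2(Ns+3)/\|\Lambda\|_2^2$. ∎

### 6.2 Proof of Propositions 1 and 2

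**Proposition 1.** We apply, at every scale, the Hilbert–Schmidt estimate of off-diagonal entries used in [MKDM, BS].

Let $\chi=M_t^{1/2}\phi/\sqrt{u\vartheta_t}$ and $\Sigma=N\mathbb E\chi\otimes\chi$. Then $\operatorname{Tr}\Sigma\le N$, and $\Sigma\preceq Lt^\alpha M_t\Gamma_u\preceq Lt^{\alpha-1}I$. Let $\Delta_t$ be the off-diagonal part of the Gram matrix of the $\chi(X_i)$. It satisfies
$$\mathbb E\|\Delta_t\|_2^2\le\operatorname{Tr}\Sigma^2\le LNt^{\alpha-1}.$$

Put $\Theta=\operatorname{diag}(\vartheta_t(X_i))$. Since $M_t\preceq I$, we have $\mathbb K\succeq\Theta^{1/2}(I+\Delta_t)\Theta^{1/2}$. At most $4\|\Delta_t\|_2^2$ eigenvalues of $\Delta_t$ lie below $-1/2$. So $\langle v,\mathbb Kv\rangle\ge t^{-\alpha}\|v\|^2/(2L)$ on a subspace of at most that codimension. The min-max principle concludes. ∎

**Proposition 2.** Let $\hat\Gamma=\sum_i\phi(X_i)\otimes\phi(X_i)/u_i$, so that $\mathcal P=\Gamma_u^{1/2}(I+\hat\Gamma)^{-1}\Gamma_u^{1/2}$. Put
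$$z_i=\frac{M_{1/t}^{1/2}\phi(X_i)}{\sqrt{tu_i}},\qquad W_t=\sum_i(z_i\otimes z_i-\mathbb Ez_i\otimes z_i).$$
Then $\|z_i\|^2\le\vartheta_{1/t}(X_i)/t\le Lt^{\beta-1}$ and $N\mathbb Ez_1\otimes z_1=I-M_{1/t}$. Moreover
$$I+\hat\Gamma\succeq I+\hat\Gamma/t=M_{1/t}^{-1/2}(I+W_t)M_{1/t}^{-1/2}.$$

Suppose that $W_t$ has $n$ eigenvalues below $-1/2$. Then $\langle v,(I+\hat\Gamma)v\rangle\ge\langle v,\Gamma_uv\rangle/(2t)$ on a subspace of codimension $n$. Hence $\mathcal P$ has at most $n$ eigenvalues above $2t$. By Lemma 1(a),
$$\mathbb En\le2^p\,\mathbb E\|W_t\|_p^p\le CNt^{-(1-\beta)p/2}$$
for every $p\ge2$. ∎

### 6.3 Proof of Theorem 2

#### Stochastic argument

Let $\mathcal E$ be the event on which $\mathbb K\succeq N^{-3\alpha}/(2L)$ and $\|\mathcal P\|\le2N^{\epsilon/2}$. Proposition 1 with $t=N^3$ and Proposition 2 with $t=N^{\epsilon/2}$ give $\mathbb P(\mathcal E^c)\le C/N$.

On $\mathcal E$, put $H=\mathbb K^{-1}\Psi M^{-1}$. By the definition of $h_i$,
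$$h_i(x)=\sqrt{u(x)/u_i}\,\big(H\psi(x)\big)_i. \tag{6}$$
Let $H_1=\Psi(M+\Psi^\top\Psi)^{-1}=(I+\Psi M^{-1}\Psi^\top)^{-1}\Psi M^{-1}$. Then
$$H=\big(I+\mathbb K^{-1}(I-A)\big)H_1,\qquad F^{1/2}H_1^\top H_1F^{1/2}\preceq\mathcal P. \tag{7}$$
By (i) we have $0\preceq A\preceq2I$ and $\|\psi\|^2\le2$.

Choose finite $p_1,p_2$ with $1/p_1>\alpha/(1-\alpha)$ and $1/p_1+1/p_2+\nu=1/2$. Integrating Proposition 1 gives
$$|||\mathbf 1_{\mathcal E}\mathbb K^{-1}|||_{p_1}^{p_1}\le(2L)^{p_1}\Big(1+\int_1^{N^3}4Lt^{\alpha-1}\,d(t^{\alpha p_1})\Big)\le C.$$
The operator $H_1F^{1/2}$ has rank at most $N$. So (7) and Proposition 2 give $|||H_1F^{1/2}|||_{p_2}\le C$. With $1/p_0=1/2-\nu$, Hölder's inequality yields
$$|||\mathbf 1_{\mathcal E}\mathbb K^{-1}|||_{p_0}+|||\mathbf 1_{\mathcal E}HF^{1/2}|||_{p_0}\le C. \tag{8}$$

Let $W=\Psi^\top\Psi-F$ and $D=\operatorname{diag}(\vartheta_1(X_i)-1)$, and let $\Delta$ be the off-diagonal part of $\Psi\Psi^\top$. Define
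$$\Xi=(D\Psi+\Delta\Psi-\Psi F)F^{1/2}.$$

**Lemma 2.** *For every $p\ge2$, $\ |||F^{1/2}WF^{1/2}|||_p+|||\Xi|||_p\le C_p\,\eta^{1/2+1/p}$.*

*Proof.* The vectors $F^{1/2}\psi_i$ have squared norm at most $\eta$, and the sum of their second moment operators is $F^2$. Lemma 1(a) therefore bounds the first term.

Since $\operatorname{Tr}F^p\le\operatorname{Tr}F^2\le N\eta$, Lemma 1(b) gives $|||\Psi F^{1/2}|||_p\le C\eta^{1/p}$. As $\|D\|\le\sqrt\eta$, this bounds the contribution of $D\Psi$.

For the rest we decouple. Let $\mathcal I$ be a uniformly random subset of $\{1,\dots,N\}$. Let $\Psi_{\mathcal I}$ be $\Psi$ with the rows outside $\mathcal I$ set to zero, and let $W'=\sum_{j\notin\mathcal I}(\psi_j\otimes\psi_j-F/N)$. Then
$$\Delta\Psi-\Psi F=4\,\mathbb E_{\mathcal I}[\Psi_{\mathcal I}W']-\Psi F/N.$$
We have $\|F\|\le\min(1,\sqrt{N\eta})\le(N\eta)^{1/p}$ and $\|\Psi F^{1/2}\|_2\le\sqrt{N\eta}$. Hence $|||\Psi F^{3/2}/N|||_p\le\eta^{1/2+1/p}$.

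Fix $\mathcal I$. Given $W'$, the rows of $\Psi_{\mathcal I}W'F^{1/2}$ indexed by $\mathcal I$ are i.i.d. By Lemma 1(b), with $X$ independent of $W'$,
$$|||\Psi_{\mathcal I}W'F^{1/2}|||_p^p\le C\,|||F^{1/2}W'F^{1/2}|||_p^p+C\,\mathbb E\|F^{1/2}W'\psi(X)\|^p .$$
The first term is at most $C\eta^{p/2+1}$ by Lemma 1(a). For the second, fix $X$ and put $z_j=\langle\psi_j,\psi(X)\rangle F^{1/2}\psi_j$. Then $\|z_j\|\le2\sqrt\eta$ and $N\mathbb E\|z_j\|^2\le\eta\,q(X)\le\eta^2$. Lemma 1(c) gives the bound $C\eta^{p/2+1}$. ∎

#### Deterministic argument: the variance

We have $A+\Psi\Psi^\top=I+D+\Delta$ and $M^{-1}=I+M^{-1}F$. Therefore
$$\mathbb K\Psi=(I+D+\Delta)\Psi+\Psi M^{-1}F(F+W).$$
Substitute $M^{-1}F^2=M^{-1}-I-F$. Then multiply by $\mathbb K^{-1}$ on the left and by $F^{1/2}$ on the right. This gives the key identity
$$(\Psi-H)F^{1/2}=\mathbb K^{-1}\Xi+(HF^{1/2})(F^{1/2}WF^{1/2}).$$
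By (8), Lemma 2 with $p=1/\nu$, and Hölder's inequality,
$$|||\mathbf 1_{\mathcal E}(\Psi-H)F^{1/2}|||_2\le C\eta^{1/2+\nu}.$$

Put $h_i^0(x)=\sqrt{u(x)/u_i}\,\langle\psi_i,\psi(x)\rangle$ and $V^0=\sum_i\|h_i^0\|_{L_2}^2$. By (6) and $\mathbb E\psi\otimes\psi=F/N$,
$$(\sqrt V-\sqrt{V^0})^2\le\sum_i\|h_i-h_i^0\|_{L_2}^2\le\frac\rho N\|(\Psi-H)F^{1/2}\|_2^2 .$$
The variable $V^0$ has mean $V_u$ and is a sum of $N$ i.i.d. terms in $[0,\rho\eta/N]$. Hence
$$\mathbb E(\sqrt{V^0}-\sqrt{V_u})^2\le\operatorname{Var}(V^0)/V_u\le\rho\eta/N.$$
This proves (2).

#### Deterministic argument: the bias

Let $g=(f^*-f_u)/\sqrt u$ and $\mathbf g=(g(X_i))_i$. Let $w=M^{-1/2}f_u$, so that $f_u=\sqrt u\,\langle\psi,w\rangle$. The normal equation for $f_u$ reads $Mw=N\mathbb E[g\psi]$.

By (6), $\bar f=\sqrt u\,\langle\psi,\hat w\rangle$ with $\hat w=H^\top(\Psi w+\mathbf g)$. Consequently
$$\|\bar f-f_u\|_{L_2}^2\le\frac{\sup u}N\,\|F^{1/2}(\hat w-w)\|^2 .$$
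Define
$$\zeta=\Psi^\top\mathbf g-Mw,\qquad \mathbf r=(A-I)\mathbf g+\Psi\zeta,\qquad \tilde G=M^{-1}-M^{-1}\Psi^\top\mathbb K^{-1}\Psi M^{-1}.$$
We have $\tilde GM=I-H^\top\Psi$ and $\tilde G\Psi^\top=H^\top A$. Therefore
$$\hat w-w=H^\top\mathbf g-\tilde GMw=H^\top(I-A)\mathbf g+\tilde G\zeta=\zeta+\tilde GF\zeta-H^\top\mathbf r. \tag{9}$$

The operator $\tilde G$ is a Schur complement of a positive operator, and it increases with $A$. Since $A\preceq2I$, we get $0\preceq\tilde G\preceq(M+\Psi^\top\Psi/2)^{-1}$. Thus $F^{1/2}\tilde GF^{1/2}\preceq2\mathcal P$.

The vector $\zeta$ is a centered sum of i.i.d. terms. Also
$$r_i=D_{ii}\,g(X_i)+\langle\psi_i,\zeta^{(i)}\rangle,\qquad\text{where }\zeta^{(i)}=\zeta-g(X_i)\psi_i\text{ is independent of }X_i.$$
Since $q\le\eta$, both $F^{1/2}\zeta$ and $F^{1/2}\zeta^{(i)}$ have second moment at most $N\eta\,\mathbb Eg^2$. It follows that
$$\mathbb E\|F^{1/2}\zeta\|^2\le N\eta\,\mathbb Eg^2,\qquad \mathbb E\|\mathbf r\|^2\le4N\eta\,\mathbb Eg^2. \tag{10}$$

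By (7) and (9),
$$\|F^{1/2}(\hat w-w)\|\le(1+2\|\mathcal P\|)\,\|F^{1/2}\zeta\|+(1+\|\mathbb K^{-1}\|)\,\|\mathcal P\|^{1/2}\|\mathbf r\|.$$
The bounds defining $\mathcal E$, together with (10) and $\mathbb Eg^2\le\|f^*-f_u\|_{L_2}^2/\inf u$, give (3). ∎

### 6.4 Proof of Theorem 3

Take $u=N\kappa_N$, and write $\tau(\kappa,x)=\langle\phi(x),(I+\Gamma/\kappa)^{-1}\phi(x)\rangle$. This function is concave in $\kappa$, and its $\mu$-mean is $\tau(\kappa)$. We have
$$\vartheta_t(x)=\frac{\lambda+\tau(\kappa_N/t,x)}{N\kappa_N},\qquad q(x)=\frac{\partial_\kappa\tau(\kappa_N,x)}N .$$

Let $\Gamma_0$ and $\tau_0$ correspond to $\mu_0$. The group acts on $\mathcal H$ by unitary maps commuting with $\Gamma_0$, so $\tau_0(\kappa,x)=\tau_0(\kappa)$ for all $x$. From $B^{-1}\Gamma_0\preceq\Gamma\preceq B\Gamma_0$ we obtain
$$\tau_0(\kappa/B)\le\tau(\kappa,x)\le\tau_0(B\kappa)\le B^2\tau_0(\kappa/B).$$
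So $\vartheta_t(x)$ is within a factor $B^2$ of its mean. This proves (a). It also shows that (4) implies (ii) and (iii), with $LB^2$ in place of $L$.

The eigenvalues of $\Gamma$ and $\Gamma_0$ agree up to a factor $B$. Hence
$$\tau_0(B\kappa)-\tau_0\Big(\frac\kappa{2B}\Big)\le B\kappa\,\tau_0'\Big(\frac\kappa{2B}\Big)\le B\kappa\,\tau'\Big(\frac\kappa{2B^2}\Big)\le4B^5\kappa\,\tau'(\kappa).$$
This gives $|\vartheta_1-1|\le4B^5\gamma_N$. By concavity, $\kappa\,\partial_\kappa\tau(\kappa,x)\le2(\tau(\kappa,x)-\tau(\kappa/2,x))$, so also $q\le8B^5\gamma_N$. Thus (i) holds with $\eta=8B^5\gamma_N$.

Finally,
$$|\sqrt{\mathcal R}-\sqrt{\mathcal R^G}|\le\|\bar f-f_u\|_{L_2}+\sigma_\xi|\sqrt V-\sqrt{\gamma_N}|.$$
Apply Theorem 2 and divide by $\mathcal R^G$. ∎

### 6.5 Proof of Theorem 4

**Reformulation of (b).** Put $\gamma(\kappa)=\kappa\tau'(\kappa)/\tau(\kappa)$, so that $\gamma_N=\gamma(\kappa_N)$. We show that (b) is equivalent to $\gamma(\kappa)\to0$ as $\kappa\to0$, and to $\gamma_N\to0$.

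Since $k\sigma_{2k}\le T(k)-T(2k)\le k\sigma_k$, condition (b) is equivalent to $k\sigma_k/T(k)\to0$. At $\kappa=\sigma_k$ we have $\tau'(\kappa)\ge k/4$ and $\tau(\kappa)\le k\sigma_k+T(k)$. So $\gamma(\kappa)\to0$ implies (b).

Conversely, let $k=\#\{j:\sigma_j>\kappa\}$, and suppose that $j\sigma_j\le\delta T(j)$ for all $j\ge k$. Put $n=\delta T(k)/\kappa$, so that $k\le n$. Then
$$\tau'(\kappa)\le\sum_j\min(1,n/j)^2\le2n,\qquad \tau(\kappa)\ge T(k)/2.$$
Hence $\gamma(\kappa)\le4\delta$.

Finally, $\kappa_N\to0$, and $\gamma(\kappa)\le2\gamma_{N+1}$ on $[\kappa_{N+1},\kappa_N]$. So $\gamma(\kappa)\to0$ if and only if $\gamma_N\to0$.

**(a) implies (b).** For every $s>0$ we have $\mathbb P(V\le s)\to1$. Theorem 3(a) gives $\limsup\gamma_N\le32B^4s$.

**(b) implies (c).** The function $\tau$ is increasing and bounded, and its logarithmic derivative $\gamma(\kappa)$ tends to zero at the origin. So for every $\alpha>0$ there is $L$ such that
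$$\tau(t\kappa)\le Lt^\alpha\tau(\kappa)\qquad(\kappa>0,\ t\ge1). \tag{11}$$
Thus (4) holds for all $N$, with $\beta=\alpha$ as small as we wish.

Take a source exponent $s\le1$. Since $\kappa_N\le\operatorname{Tr}\Gamma/N$, we have $b_N\lesssim\kappa_N^s\lesssim N^{-s}$. Choose $\alpha$ and $\epsilon$ with $6\alpha+\epsilon<2s$. Theorem 3(b) gives $\mathcal R/\mathcal R^G\to1$ in probability, and $\mathcal R^G\to0$.

That (c) implies (a) is immediate. ∎

### 6.6 Auxiliary proofs

#### Proof of Proposition 3

Comparing sums with integrals gives $\tau(\kappa)\asymp\log^{-a}(e+1/\kappa)$ and $\gamma_N\asymp1/\log N$.

If $\sigma_j\,j\log^{1+a}j\to c$, then as $\kappa\to0$,
$$\tau(\kappa)\sim\frac ca\log^{-a}\frac1\kappa,\qquad \kappa\tau'(\kappa)\sim c\log^{-1-a}\frac1\kappa\int_0^\infty\frac{dx}{(1+x)^2}.$$
So $\gamma_N\log N\to a$, and the second claim follows from Theorem 4.

For the first claim, take $u=N\kappa_N$. By (2), $V=O_{\mathbb P}(1/\log N)$. Density of $\mathcal H$ gives $b_N\to0$. It remains to show that $\|\bar f-f_u\|_{L_2}=O_{\mathbb P}(b_N)$.

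By Section 6.4, $\vartheta_t\asymp1$ for $N^{-1/2}\le t\le N^3$, and $\vartheta_t\lesssim\log^aN$ for all $t\ge0$. In particular (ii) holds with $\alpha=0$, so $\|\mathbb K^{-1}\|=O_{\mathbb P}(1)$.

*The norm of $\mathcal P$.* We use Bernstein's inequality with intrinsic dimension [Mi; Tr, Theorem 7.7.1]. Let $S_i$ be independent, centered and self-adjoint, with $\|S_i\|\le r$ and $\sum\mathbb ES_i^2\preceq r\Sigma$, where $\|\Sigma\|\le1$. For $r$ below an absolute constant, it gives
$$\mathbb P\Big(\Big\|\sum S_i\Big\|\ge\frac12\Big)\le C\,\frac{\operatorname{Tr}\Sigma}{\|\Sigma\|}\,e^{-c/r}.$$
Apply this to $W_t$ from Section 6.2, with $t$ a large multiple of $\log N$. Here $r\lesssim1/t$, $\operatorname{Tr}\Sigma\le N$ and $\|\Sigma\|\ge1/2$. We get $\|\mathcal P\|\le2t\lesssim\log N$ with probability tending to one.

*The mean of $\mathcal P$.* We borrow a concavity argument from [CETW]. Let $z=\phi/\sqrt u$ and $G_n=(I+\sum_{i\le n}z(X_i)\otimes z(X_i))^{-1}$. Then $\mathbb E[G_{n+1}\mid G_n]=\Phi(G_n)$, where
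$$\langle v,\Phi(G)v\rangle=\mathbb E\min_{y\in\mathbb R}\big\{\langle v-yz,G(v-yz)\rangle+y^2\big\}=\langle v,Gv\rangle-\mathbb E\frac{\langle z,Gv\rangle^2}{1+\langle z,Gz\rangle}.$$
The first expression shows that $\Phi$ is monotone and concave. Hence $\mathbb EG_n\preceq M_s$ implies
$$\mathbb EG_{n+1}\preceq\Phi(M_s)\preceq M_s-\delta M_s\Gamma_uM_s\preceq M_{s+\delta},\qquad \delta=\frac1{N(1+\sup\vartheta_s)}.$$
Start from $s=0$. After $N/5$ steps, $s\gtrsim\log^{-a}N$, which exceeds $N^{-1/2}$. After $N/5$ more steps, $s\ge c$. So the operator $\mathcal P'$, built like $\mathcal P$ from half of the sample, satisfies $\mathcal P\preceq\mathcal P'$ and $\mathbb E\mathcal P'\preceq CI$.

*Conclusion.* Split $\zeta$ into the centered sums over the two halves of the sample. For each part, bound $\mathcal P$ by the operator $\mathcal P'$ built from the other half, which is independent of it. This gives
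$$\mathbb E\langle F^{1/2}\zeta,\mathcal PF^{1/2}\zeta\rangle\le CN\eta\,\mathbb Eg^2.$$
Moreover $\|F^{1/2}\tilde GF\zeta\|^2\le4\|\mathcal P\|\langle F^{1/2}\zeta,\mathcal PF^{1/2}\zeta\rangle$. With (7), (9) and (10), we obtain
$$\|\bar f-f_u\|_{L_2}^2=O_{\mathbb P}(\eta\,b_N^2\log N)=O_{\mathbb P}(b_N^2).\qquad∎$$

#### Proof of Proposition 4

The distinct eigenvalues are $s_m\asymp2^{-m}/n_m$, with multiplicities of order $n_m$. So $\tau(\kappa)\asymp2^{-m}$ on $[s_{m+1},s_m]$. Since $s_m/s_{m+k}\gtrsim2^{k^2}$, the bound (11) holds for every $\alpha>0$.

For $n_m\le N\le n_{m+1}$, it follows that $\kappa_N\asymp2^{-m}/N$ and
$$\gamma_N\asymp\frac1N\sum_ln_l\min\Big(1,\frac{s_l}{\kappa_N}\Big)^2\asymp\frac{n_m}N+\frac N{n_{m+1}}.$$
At $N=n_m$ we have $\gamma_N\asymp1$, and we apply Theorem 3(a). At $N=2^mn_m$ we have $\gamma_N\asymp2^{-m}$ and $b_N^2\lesssim N^{-2s}=o(2^{-m})$. We apply Theorem 3(b) with $6\alpha+\epsilon<2s$. ∎

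#### Proof of Proposition 5

We may assume $s_j\le2^{-j}$.

*Construction.* Put $l_m(x)=4^m+\sum_{i\le m}2^{i-1}x_i$. Let $Q_m(x)$ be the set of sequences sharing the first $l_m(x)$ digits of $x$. These cells form nested partitions, and all children of a given cell have the same mass. Define
$$K(x,y)=\sum_{m\ge1}c_m\mathbf 1\{Q_m(x)=Q_m(y)\},\qquad 0<c_{m+1}\le c_m/2.$$
If $j$ exceeds the number of cells at level $m$, then $\sigma_j\le2c_{m+1}$. Also $\sigma_1\le2c_1$. Choosing the $c_m$ small enough therefore gives $\sigma_j\le s_j$ for all $j$.

For the second kernel, assign the same eigenvalues to the Walsh characters. This kernel is translation-invariant and violates Theorem 4(b), so it is inconsistent.

*An electrical network.* View the tree of cells as a network. The edge entering a cell of level $m$ has resistance $c_m$, and the root is grounded. By the Dirichlet principle, $\hat f_0$ is the potential obtained by holding each end $X_i$ at $Y_i$. Thus $h_i\ge0$ and $\sum_ih_i\le1$.

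The mean squared error at each point is therefore at most $\sigma_\xi^2+4\|f^*\|_\infty^2$. It suffices to show that it tends to zero in probability at a random test point $X$.

*Consistency.* Fix $\omega\ge1$. The variable $l_m(X)$ is uniform on $2^m$ consecutive integers. Hence the probability that $|l_m(X)-\log_2N|\le\omega$ for some $m$ tends to zero. Outside this event there is a level $m$, tending to infinity with $N$, such that
$$N\mu(Q_m(X))\ge2^\omega,\qquad N\mu(Q_{m+1}(X))\le2^{-\omega}.$$

Let $n$ be the number of children of $Q_m(X)$ that contain a sample point. Its mean is at least $2^{\omega-1}$, and its variance is at most its mean. So with probability $1-O(2^{-\omega})$, we have $n\ge2^{\omega-2}$ and $Q_{m+1}(X)$ contains no sample point.

In that case $\hat f_0(X)$ is the potential at the vertex $Q_m(X)$. Ground the root and all sample ends, and inject a unit current at this vertex. Then $h_i(X)$ is the current leaving through $X_i$.

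Each occupied child branch has resistance in $[c_{m+1},2c_{m+1}]$, and the parent branch has resistance at least $c_m$. So no branch carries more than $2/n$. It follows that
$$\sum_ih_i(X)^2\le\frac2n,\qquad |\bar f(X)-f^*(X)|\le\operatorname*{osc}_{Q_m(X)}f^*+\frac{4\|f^*\|_\infty}n .$$
Let $N\to\infty$, and then $\omega\to\infty$. ∎

#### Proof of Proposition 6

Take the uniform law on $\mathbb Z_m\times\{-1,1\}$ with $m=\lceil N^{3/2}\rceil$. Let
$$K(x,y)=\mathbf 1\{x_1=y_1\}+N^{-2}x_2y_2,\qquad f^*(x)=x_2.$$
The eigenvalues are $1/m$, with multiplicity $m$, and $N^{-2}$. Hence $N\kappa_N\to1$, $\gamma_N\to0$ and $b_N\to1$. The second condition in (4) holds with $\beta=0$, because $\tau\le2$.

Group the sample into cells according to $x_1$. Let $S$ be the sum of the squared deviations of $x_2$ from its cell averages. About $\sqrt N/4$ cells contain both signs, so $S\to\infty$ in probability.

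When $S>0$, least squares determines the coefficient of $x_2$ without bias and with variance $\sigma_\xi^2/S$. The coefficient of an empty cell is zero. That of an occupied cell is centered, with variance at most $\sigma_\xi^2(1+1/S)$. Therefore
$$\mathcal R\le\sigma_\xi^2\Big(\frac1S+\frac Nm\Big(1+\frac1S\Big)\Big)\to0\quad\text{in probability.}\qquad∎$$
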